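\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Ds}{\mathscr{D}}
\newcommand{\Ps}{\mathscr{P}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\bD}{\mathrm{b}D}
\newcommand{\bDs}{\mathrm{b}\mathscr{D}}
\newcommand{\MP}{\mathcal{M}_{\mathrm{P}}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\title[The Nevanlinna Representation on Symmetric Siegel Domains]{A Short Proof of the Nevanlinna Representation on Symmetric Siegel Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
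\keywords{Symmetric Siegel domains, pluriharmonic functions, Nevanlinna representation.}
\subjclass[2020]{32M15, 31C10}

\begin{document}

\begin{abstract}
Given a symmetric Siegel domain whose irreducible factors of tube type are all half-planes, a theorem of M.~Calzi writes every positive pluriharmonic function on it as the Poisson integral of a positive pluriharmonic measure plus a linear term. We give a short proof. The dimension theory of algebraic sets and the disintegration of measures are replaced by the mean value property, a dilation, and the construction of one circle in the \v Silov boundary which avoids the points at infinity.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a positive harmonic function on the upper half-plane $\C_+$. Once it is moved to the unit disc $\Db$ by the Cayley transform, $f$ becomes the Poisson integral of a positive measure on the circle $\T$. Separating the atom at $1$ from the rest of this measure gives Nevanlinna's formula
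\[
f(w)=\lambda \Im w+\frac1\pi\int_\R \frac{\Im w}{|w-x|^2}\,\dd\mu(x).
\]

One may start in the same way on a symmetric Siegel domain $\Ds$, with bounded realization $D$. A positive pluriharmonic function on $\Ds$ is represented by a measure $\nu$ on the \v Silov boundary $\bD$. The point $1$, however, is now replaced by an algebraic set $N\subseteq\bD$ of `points at infinity', and the problem is to determine $\nu$ on $N$. Luger and Nedic~\cite{LN1,LN2} solved it for products of half-planes. Calzi~\cite[Theorem 6.1]{Calzi} then extended Nevanlinna's formula to every $\Ds$ without irreducible tubular factors of rank $\geqslant2$, and gave counterexamples on the irreducible tube domains of rank $2$. Our purpose is to give a simpler proof of his theorem (Theorem~\ref{teo:main} below).

The proof in~\cite{Calzi} is the only earlier one we know. Its main part shows that $N$ has codimension $\geqslant2$ in $\bD$ when there are no tubular factors. This uses irreducibility and coprimality arguments for polynomials built from the Jordan determinant, and a comparison of the real, complex, and Hausdorff dimensions of algebraic sets. The equality $\nu(N)=0$ then follows from the absolute continuity of $\nu$ with respect to the Hausdorff measure of codimension $1$, which is derived in~\cite{CalziB} from a disintegration theorem. A further disintegration deals with the half-plane factors.

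We keep the passage to $D$, as well as the notation of~\cite{Calzi}, but we estimate no dimension and disintegrate no measure. The idea is to replace $N$ with the larger set $\T N$, the union of the circles $\T u$ which meet $N$. On sets invariant under $\T$, the measure $\nu$ is a multiple of the volume, by the mean value property. Moreover, $\T N$ lies in the zero set of an explicit real polynomial. Thus it suffices to find \emph{one} point of $\bD$ where this polynomial does not vanish, and in the absence of tubular factors such a point can be written down. Each half-plane factor is then treated by a dilation.

Several ingredients are borrowed. Lemma~\ref{lem:mean} combines the usual proof of the Riesz--Herglotz theorem (cf.~\cite{KP}) with the most elementary consequence of Aleksandrov's slicing of pluriharmonic measures (cf.~\cite[Proposition 2.1]{AD} and~\cite[Theorem 3.1]{CalziB}). Lemma~\ref{lem:disc} is due to Luger and Nedic for polydiscs, where a short Fourier-analytic proof is also available~\cite[Lemma 2.6]{NS}, and it corresponds to the last step of Calzi's proof. Our argument for it streamlines the limiting procedure of~\cite{LN1,LN2,Calzi}. The polynomial mentioned above is the classical Schur--Cohn resultant. The new step is Lemma~\ref{lem:circle}, together with its use in place of the codimension estimate. For matrix domains, that lemma amounts to the known fact that a proper truncation of a random unitary matrix almost surely has its spectrum in $\Db$ (cf.~\cite{ZS}).

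\smallskip

The paper is organized as follows. Section~\ref{sec:2} contains two lemmas on measures on $\bD$. Section~\ref{sec:3} fixes the notation for Jordan triple systems and Siegel domains. In Section~\ref{sec:4} we state and prove the theorem. The facts we quote (Propositions~\ref{prop:poisson}, \ref{prop:jordan}, and~\ref{prop:cayley}) are classical, and they hold for all symmetric domains, including those on which the theorem fails.

\section{The Bounded Case}\label{sec:2}

Let $D$ be a circular convex bounded symmetric domain. Its \v Silov boundary $\bD$ is a compact connected real analytic manifold, on which the linear automorphisms of $D$ act transitively (cf.~\cite[Theorems 5.3 and 6.5]{Loos}). The invariant probability measure $\beta_{\bD}$ is a multiple of the Riemannian volume, and is preserved by $u\mapsto\alpha u$ for $\alpha\in\T$. We write $\Pc$ for the Poisson--Szeg\H o kernel, and $\Pc\nu=\int_{\bD}\Pc(\,\cdot\,,u)\,\dd\nu(u)$. For a product of domains, $\bD$, $\beta_{\bD}$, and $\Pc$ are the products of those of the factors.

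Given a function $g$ on $D$ and $\rho\in(0,1)$, we set $g_\rho(u)=g(\rho u)$ for $u\in\bD$. `Positive' always means $\geqslant0$.

\begin{prop}[{cf.~\cite[\S~4]{Koranyi}}]\label{prop:poisson}
The kernel $\Pc$ is continuous and strictly positive on $D\times\bD$. In addition:
\begin{enumerate}
\item[\textnormal{(1)}] if $g$ is pluriharmonic near $\overline D$, then $g=\Pc(g\cdot\beta_{\bD})$ on $D$;
\item[\textnormal{(2)}] if $\nu$ is a Radon measure on $\bD$, then $(\Pc\nu)_\rho\cdot\beta_{\bD}\to\nu$ vaguely as $\rho\to1^-$. Hence $\Pc\nu$ determines $\nu$, and $\Pc\nu\geqslant0$ implies $\nu\geqslant0$.
\end{enumerate}
\end{prop}

\begin{lem}\label{lem:mean}
Let $g$ be a positive pluriharmonic function on $D$. Then $g=\Pc\nu$ for a positive Radon measure $\nu$ on $\bD$, and
\[
\nu(A)=g(0)\,\beta_{\bD}(A)
\]
for every closed subset $A$ of $\bD$ such that $\T A=A$.
\end{lem}

\begin{proof}
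If $\varphi\in C(\bD)$ is $\T$-invariant, the invariance of $\beta_{\bD}$ and the mean value property give
\begin{equation}\label{eq:mean}
\int_{\bD}\varphi g_\rho\,\dd\beta_{\bD}
=\int_{\bD}\varphi(u)\int_\T g(\rho\alpha u)\,\dd\beta_\T(\alpha)\,\dd\beta_{\bD}(u)
=g(0)\int_{\bD}\varphi\,\dd\beta_{\bD}.
\end{equation}
In particular, the positive measures $g_\rho\cdot\beta_{\bD}$ all have mass $g(0)$, so that they converge vaguely to some $\nu\geqslant 0$ along a sequence $\rho\to1^-$. Since $g(\rho\,\cdot\,)=\Pc(g_\rho\cdot\beta_{\bD})$, we get $g=\Pc\nu$. Further, \eqref{eq:mean} gives $\int\varphi\,\dd\nu=g(0)\int\varphi\,\dd\beta_{\bD}$. Take $\varphi=\exp(-n\operatorname{dist}(\,\cdot\,,A))$ and let $n\to\infty$.
\end{proof}

Set $\kappa(w)=\frac{w-i}{w+i}$. In the coordinate $w\in\C_+$, the Poisson kernel of $\Db$ is
\begin{equation}\label{eq:p}
p(w,\alpha)=\frac{1-|\kappa(w)|^2}{|\alpha-\kappa(w)|^2}=\frac{4\Im w}{|(1-\alpha)w-i(1+\alpha)|^2}\qquad(\alpha\in\T).
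\end{equation}
Thus $p(w,1)=\Im w$, and $p(w,\alpha)\leqslant 4/(1-|\kappa(w)|^2)=|w+i|^2/\Im w$.

\begin{lem}\label{lem:disc}
Assume that $D=D'\times\Db$, where $D'$ may be a point. Let $\nu$ be a positive Radon measure on $\bD$ such that $\Pc\nu$ is pluriharmonic. Then the restriction of $\nu$ to $\bD'\times\{1\}$ is a multiple of $\beta_{\bD'}\otimes\delta_1$.
\end{lem}

\begin{proof}
Write this restriction as $\nu'\otimes\delta_1$, and set $a=\Pc'\nu'$, where $\Pc'$ is the kernel of $D'$. For $t\geqslant1$, the function
\[
h_t(v,w)=\frac{(\Pc\nu)(v,\kappa(tw))}{t}=\int_{\bD'\times\T}\Pc'(v,u)\,\frac{p(tw,\alpha)}{t}\,\dd\nu(u,\alpha)
\]
is pluriharmonic on $D'\times\C_+$. The quotient $p(tw,\alpha)/t$ is at most $(|w|+1)^2/\Im w$. By~\eqref{eq:p}, it equals $\Im w$ if $\alpha=1$, and tends to $0$ as $t\to\infty$ otherwise. Hence the $h_t$ are locally uniformly bounded and, by dominated convergence, tend to $a(v)\Im w$. This limit is therefore pluriharmonic, so that
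\[
0=\frac{\partial^2}{\partial v_l\,\partial\overline w}\big(a(v)\Im w\big)=\frac i2\,\frac{\partial a}{\partial v_l}(v)
\]
for every coordinate $v_l$ of $v$. Since $a$ is real, it is a constant $c$. Then $\Pc'\nu'=\Pc'(c\beta_{\bD'})$, whence $\nu'=c\beta_{\bD'}$ by Proposition~\ref{prop:poisson}.
\end{proof}

\section{Jordan Triple Systems and Siegel Domains}\label{sec:3}

We refer to~\cite{Loos,FK} for the material of this section. The domain $D$ is the open unit ball of a positive Hermitian Jordan triple system $Z$. We endow $Z$ with the scalar product $\langle x|y\rangle=\operatorname{Tr}\{x,y,\,\cdot\,\}$, which satisfies $\langle\{x,y,z\}|u\rangle=\langle x|\{y,z,u\}\rangle$.

Fix a maximal tripotent $e=\{e,e,e\}$ and write $xy=\{x,e,y\}$. Then $Z=E\times F_\C$, where $E$ and $F_\C$ are the eigenspaces of $\{e,e,\,\cdot\,\}$ for the eigenvalues $\frac12$ and $1$, and $F=\{x\in F_\C\colon\{e,x,e\}=x\}$ is a formally real Jordan algebra with identity $e$. Let $r$ be its rank and $\Omega$ the interior of its cone of squares, and set $\Phi(\zeta)=2\{\zeta,\zeta,e\}\in\overline\Omega$ for $\zeta\in E$. The associated symmetric Siegel domain and its \v Silov boundary are
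\[
\Ds=\{(\zeta,z)\in Z\colon\Im z-\Phi(\zeta)\in\Omega\},\qquad \bDs=\{(\zeta,z)\in Z\colon\Im z=\Phi(\zeta)\}.
\]
The irreducible factors of $\Ds$ correspond to the simple factors of $Z$, and $\Ds$ is called tubular if $E=\{0\}$. The only tubular domain of rank $1$ is $\C_+$.

A frame of $F$ is a family $(e_1,\dots,e_r)$ of pairwise orthogonal primitive idempotents with sum $e$. By the spectral theorem, every element of $F$ is a real linear combination of the elements of some frame. We write $\det$ for the determinant polynomial of $F_\C$. The \emph{eigenvalues} of $z\in F_\C$ are the $r$ roots of the monic polynomial $\sigma\mapsto\det(\sigma e-z)$.

\begin{prop}\label{prop:jordan}
Let $(e_1,\dots,e_r)$ be a frame of $F$, and set $y_j=\langle y|e_j\rangle/|e_j|^2$ for $y\in F$. Then:
\begin{enumerate}
\item[\textnormal{(1)}] the eigenvalues of $z\in F_\C$ form its spectrum in the associative unital algebra $\C[z]$;
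\item[\textnormal{(2)}] for $a_1,\dots,a_r\in\C$ and $y\in F$, as $s\to0$ in $\C$,
\[
\det\Big(\sum_ja_je_j+sy\Big)=\prod_ja_j+s\sum_jy_j\prod_{l\neq j}a_l+O(s^2);
\]
\item[\textnormal{(3)}] there is an orthogonal decomposition $E=E_1\oplus\dots\oplus E_r$ such that $\langle\Phi(\zeta)|e_j\rangle=|\zeta_j|^2$, where $\zeta_j$ is the component of $\zeta$ in $E_j$. If no irreducible factor of $\Ds$ is tubular, then $E_j\neq\{0\}$ for every $j$.
\end{enumerate}
\end{prop}

\begin{proof}
Every frame of $F$ is a union of frames of its simple factors, so that we may assume that $Z$ is simple. Assertion (1) holds because an element is invertible exactly when its determinant is non-zero (cf.~\cite[\S~II.2]{FK}). Assertion (2) is Jacobi's formula $\partial_y\det(a)=\det(a)\operatorname{tr}(a^{-1}y)$ (cf.~\cite[Proposition III.4.2]{FK}), with $\operatorname{tr}(e_jy)=y_j$, extended to all $a_j$ as a polynomial identity.

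In (3) we take the joint Peirce decomposition (cf.~\cite[Theorem 3.14]{Loos}), for which $\{\zeta,e,e_j\}=\{\zeta,e_j,e_j\}=\frac12\zeta_j$. Then $\langle\Phi(\zeta)|e_j\rangle=2\langle\zeta|\{\zeta,e,e_j\}\rangle=|\zeta_j|^2$. The $E_j$ have a common dimension, usually denoted by $b$, since automorphisms of $Z$ permute the $e_j$ transitively (cf.~\cite[Theorem 5.9]{Loos}). They are therefore all non-zero if $E\neq\{0\}$.
\end{proof}

Let $\Ps$ be the Poisson--Szeg\H o kernel of $\Ds$, and define the set of points at infinity by
\[
N=\{(\zeta,z)\in\bD\colon\det(e-z)=0\}.
\]

\begin{prop}[{cf.~\cite{KW}, \cite[\S~10]{Loos}, \cite[\S~4]{Koranyi}}]\label{prop:cayley}
The Cayley transform
\[
\gamma(\zeta,z)=\big(4i(z+ie)^{-1}\zeta,\ (z+ie)^{-1}(z-ie)\big)
\]
maps $\Ds$ biholomorphically onto $D$, and $\bDs$ homeomorphically onto $\bD\setminus N$. The function $\omega=\Ps((0,ie),\,\cdot\,)$ is continuous and strictly positive on $\bDs$, and
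\[
\Ps(v,u)=\omega(u)\,\Pc(\gamma(v),\gamma(u))\qquad(v\in\Ds,\ u\in\bDs).
\]
\end{prop}

\begin{deff}
A Radon measure $\mu$ on $\bDs$ belongs to $\MP(\bDs)$ if $\omega$ is $|\mu|$-integrable. In this case we set $\Ps\mu=\int_{\bDs}\Ps(\,\cdot\,,u)\,\dd\mu(u)$, and we call $\mu$ pluriharmonic if $\Ps\mu$ is pluriharmonic.
\end{deff}

By Proposition~\ref{prop:cayley}, $\Gamma\colon\mu\mapsto\gamma_*(\omega\cdot\mu)$ is an order isomorphism from the positive measures in $\MP(\bDs)$ onto the positive Radon measures on $\bD$ which vanish on $N$, and
\begin{equation}\label{eq:transfer}
\Ps\mu=\Pc(\Gamma\mu)\circ\gamma.
\end{equation}

\section{Positive Pluriharmonic Functions on Symmetric Siegel Domains}\label{sec:4}

\begin{teo}[{Calzi~\cite[Theorem 6.1]{Calzi}}]\label{teo:main}
Suppose that every irreducible tubular factor of $\Ds$ has rank $1$. For every positive pluriharmonic function $f$ on $\Ds$ there is exactly one pair $(\mu,\lambda)$, with $\mu$ a positive measure in $\MP(\bDs)$ and $\lambda\in\overline\Omega\cap\Phi(E)^\perp$, such that
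\begin{equation}\label{eq:main}
f(\zeta,z)=\langle\Im z|\lambda\rangle+(\Ps\mu)(\zeta,z)\qquad((\zeta,z)\in\Ds).
\end{equation}
The measure $\mu$ is pluriharmonic, and it is the largest positive measure in $\MP(\bDs)$ whose Poisson integral is $\leqslant f$.
\end{teo}

The proof rests on the following lemma, which says that almost every circle $\T u$ avoids $N$ when there are no tubular factors.

\begin{lem}\label{lem:circle}
If no irreducible factor of $\Ds$ is tubular, then $\beta_{\bD}(\T N)=0$.
\end{lem}

\begin{proof}
For $(\zeta,z)\in Z$, let $\sigma_1,\dots,\sigma_r$ be the eigenvalues of $z$, and set
\[
R(\zeta,z)=\prod_{j,l=1}^r(1-\sigma_j\overline{\sigma_l}).
\]
This product is symmetric in the $\sigma_j$ and, separately, in the $\overline{\sigma_l}$. Hence it is a polynomial in the coefficients of $\sigma\mapsto\det(\sigma e-z)$ and their conjugates, and so a polynomial on the real space underlying $Z$. If $(\zeta,z)\in\alpha N$ with $\alpha\in\T$, then $\alpha$ is an eigenvalue of $z$. Thus $R$ vanishes on $\T N$.

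On a connected real analytic manifold, the zero set of a non-zero real analytic function is negligible. It therefore suffices to find one point of $\bD$ where $R\neq0$.

Fix a frame $(e_1,\dots,e_r)$. By Proposition~\ref{prop:jordan}(3), we may choose $\zeta\in E$ with all $\zeta_j\neq0$, and then $y=\Phi(\zeta)$ satisfies $y_j>0$ for every $j$. For $t>0$ set
\[
z_t=e_1+2e_2+\dots+re_r+ity,
\]
so that $(\sqrt t\,\zeta,z_t)\in\bDs$. By Proposition~\ref{prop:jordan}(2),
\[
\det(\sigma e-z_t)=\prod_j(\sigma-j)-it\sum_jy_j\prod_{l\neq j}(\sigma-l)+O(t^2).
\]
At $t=0$ the roots $1,\dots,r$ are simple, so that the implicit function theorem gives the eigenvalues of $z_t$ as
\[
j+ity_j+O(t^2)\qquad(j=1,\dots,r).
\]
For small $t>0$ they all lie in $\C_+$. By Proposition~\ref{prop:jordan}(1) and spectral mapping, the eigenvalues of $(z_t+ie)^{-1}(z_t-ie)$ are their images under $\kappa$, and hence lie in $\Db$. Consequently, $R$ does not vanish at $\gamma(\sqrt t\,\zeta,z_t)\in\bD$.
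\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
\textsc{Step I.} We first restate~\eqref{eq:main} on $\bD$. Write $\Ds=\Ds_0\times\C_+^k$, where $k\geqslant0$ and $\Ds_0$ (possibly a point) has no tubular irreducible factor. The objects attached to $\Ds_0$ carry the index $0$, so that $F=F_0\times\R^k$, $D=D_0\times\Db^k$, and $\gamma=\gamma_0\times\kappa\times\dots\times\kappa$. Then
\[
N=(N_0\times\T^k)\cup H_1\cup\dots\cup H_k,\qquad H_j=\{(u,\alpha)\in\bD_0\times\T^k\colon\alpha_j=1\}.
\]
Let $\beta_j$ be the measure obtained from $\beta_{\bD}=\beta_{\bD_0}\otimes\beta_\T\otimes\dots\otimes\beta_\T$ by replacing the $j$-th copy of $\beta_\T$ with $\delta_1$. It is a probability measure concentrated on $H_j$, and $\beta_j(H_l)=0$ for $l\neq j$. By~\eqref{eq:p}, $(\Pc\beta_j)\circ\gamma=\Im w_j$, where $w_j$ is the $j$-th coordinate of $\C_+^k$.

If $x\in F_0$ is orthogonal to $\Phi(E)$, write $x=\sum_jx_je_j$ in a suitable frame of $F_0$. Proposition~\ref{prop:jordan}(3) gives $\sum_jx_j|\zeta_j|^2=0$ for every $\zeta\in E$, whence $x=0$. Therefore
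\[
\overline\Omega\cap\Phi(E)^\perp=\{(0,\lambda_1,\dots,\lambda_k)\colon\lambda_1,\dots,\lambda_k\geqslant0\},
\]
and for $\lambda$ in this set $\langle\Im z|\lambda\rangle=\sum_j\lambda_j\Im w_j$.

By Lemma~\ref{lem:mean}, $f\circ\gamma^{-1}=\Pc\nu$ for a positive measure $\nu$. By~\eqref{eq:transfer} and Proposition~\ref{prop:poisson}(2), formula~\eqref{eq:main} is equivalent to $\nu=\sum_j\lambda_j\beta_j+\Gamma\mu$, that is, to the two equations
\begin{equation}\label{eq:split}
\chi_{\bD\setminus N}\cdot\nu=\Gamma\mu\qquad\text{and}\qquad\chi_N\cdot\nu=\sum_{j=1}^k\lambda_j\beta_j.
\end{equation}
The first one has exactly one solution $\mu$, and the second one forces $\lambda_j=\nu(H_j)$. This proves uniqueness.

\textsc{Step II.} For existence, we check the second equation in~\eqref{eq:split} with $\lambda_j=\nu(H_j)$. The set $(\T N_0)\times\T^k$ is closed and $\T$-invariant, so that Lemmas~\ref{lem:mean} and~\ref{lem:circle} give
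\[
\nu(N_0\times\T^k)\leqslant\nu\big((\T N_0)\times\T^k\big)=f(0,ie)\,\beta_{\bD_0}(\T N_0)=0.
\]
(If $\Ds_0$ is a point, then $N_0$ is empty.) By Lemma~\ref{lem:disc}, applied to the $j$-th disc, $\chi_{H_j}\cdot\nu=\lambda_j\beta_j$. In particular $\nu(H_j\cap H_l)=0$ for $l\neq j$. Summing over $j$, we obtain $\chi_N\cdot\nu=\sum_j\lambda_j\beta_j$, so that~\eqref{eq:main} holds.

\textsc{Step III.} The function $\Ps\mu=f-\sum_j\lambda_j\Im w_j$ is pluriharmonic. Finally, let $\mu'\in\MP(\bDs)$ be positive, with $\Ps\mu'\leqslant f$. Then $\Gamma\mu'\leqslant\nu$ by~\eqref{eq:transfer} and Proposition~\ref{prop:poisson}(2). Since $\Gamma\mu'$ vanishes on $N$, it follows that $\Gamma\mu'\leqslant\chi_{\bD\setminus N}\cdot\nu=\Gamma\mu$, that is, $\mu'\leqslant\mu$.
\end{proof}

\begin{oss}
The hypothesis of Lemma~\ref{lem:circle} is also necessary. In a domain of tube type, every point of $\bD$ has the form $\sum_j\alpha_je_j$ for some frame and some $\alpha_j\in\T$ (cf.~\cite[\S~X.2]{FK}), so that all its eigenvalues are unimodular. Hence $\T N=\bD$ as soon as $\Ds$ has a tubular factor. This is why the half-planes need the separate argument of Lemma~\ref{lem:disc}.
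\end{oss}

\end{document}
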